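\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Cpi}{\mathcal{C}_{\pi}}
\newcommand{\Lgp}{L_{\mathrm{gp}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zc}{\mathrm{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\ol}{\overline}

\begin{document}
\title{Finite axiomatizability via the Frattini series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nies, Segal and Tent proved that a pro-$p$ group of finite rank is determined
among pro-$p$ groups by one first-order sentence, in a language with $p$-adic
powers, and likewise for finitely many primes. We give a short proof of their
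theorem from the definition of rank and elementary properties of the Frattini
subgroup. The same method yields a criterion for finite axiomatizability among
all profinite groups, previously known in the soluble case, from which their
theorems on nilpotent groups and on $\SL_d(\ZZ_p)$ follow.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finitely generated profinite group can be told apart from every other
profinite group by its first-order theory \cite{JL}. Nies, Segal and Tent
\cite{NST} investigated when a single sentence is enough.

Fix a class $\mathcal{C}$ of profinite groups and a language $L$ containing the
language $\Lgp$ of groups. A group $G\in\mathcal{C}$ is \emph{finitely
axiomatizable}, or \emph{FA}, wrt $L$ in $\mathcal{C}$ if some $L$-sentence
holds in exactly those members of $\mathcal{C}$ that are isomorphic to $G$. For
a finite tuple $\ol g$ in $G$, the pair $(G,\ol g)$ is FA if there is a formula
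$\sigma$ such that, for $H\in\mathcal{C}$, we have $H\models\sigma(\ol h)$
exactly when some isomorphism $G\to H$ takes $\ol g$ to $\ol h$. Then $G$ is FA,
by the sentence $\exists\ol\xi.\sigma(\ol\xi)$. Homomorphisms are continuous
and generation is topological throughout. A group has \emph{rank} at most $r$
if all its closed subgroups can be generated by $r$ elements.

\subsection{Groups of finite rank}

Let $\pi$ be a finite non-empty set of primes, and $\Cpi$ the class of
pronilpotent pro-$\pi$ groups. The language $L_\pi$ is obtained from $\Lgp$ by
adding a symbol for the operation $x\mapsto x^\lambda$, for each
$\lambda\in\ZZ_\pi=\prod_{p\in\pi}\ZZ_p$. An \emph{$L$-presentation} of
$G\in\Cpi$ on a finite generating tuple $\ol g$ is an $L$-formula $\psi$ such
that $G\models\psi(\ol g)$, and such that whenever $H\in\Cpi$ and
$H\models\psi(\ol h)$ there is an epimorphism $G\to H$ taking $\ol g$ to
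$\ol h$. We call $G$ \emph{strictly finitely presented} if it has a finite
presentation in $\Cpi$ whose relators are ordinary group words.

Our purpose is to give a simple proof of the central result of \cite{NST}.

\begin{theorem}[\cite{NST}, Theorems 1.6 and 5.15]\label{main}
Let $G\in\Cpi$ have finite rank, and let $\ol g$ be a finite generating tuple.

\emph{(i)} $(G,\ol g)$ is FA wrt $L_\pi$ in $\Cpi$.

\emph{(ii)} If $G$ has an $\Lgp$-presentation on $\ol g$, as it does when it
is strictly finitely presented on $\ol g$, then $(G,\ol g)$ is FA wrt $\Lgp$ in
$\Cpi$.
\end{theorem}

As in \cite{NST}, there are two tasks: to find an $L_\pi$-presentation, and to
exclude proper quotients. There, the presentation is built from that of a
uniform open subgroup, and generation is expressed through the width of the
derived group. Quotients are excluded by the additivity of dimension, proved
with Lie algebras. This needs the subgroup generated by the $m$th powers to be
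open and definable, which is deduced from theorems of Nikolov--Segal and
Zelmanov (with the remark that easier arguments exist for pro-$p$ groups).
Segal \cite{S} extends that proof to finite extensions; we know of no different
one.

Here one observation performs both tasks. Suppose a homomorphism has a kernel
of order $p$, generated by $x^p$. Then the image of $x$ has order $p$, so it
cannot lie in a torsion-free subgroup. To apply this we only have to extract
roots far down the Frattini series, at a depth that depends only on $\pi$ and the rank.
The proof occupies \S\S\ref{frat}--\ref{fa}. It uses no theory of powerful or
uniform groups, no dimension and no theorem on verbal width.

\subsection{Finite axiomatizability among all profinite groups}

Write $\Zc(G)$ for the centre of $G$, and $\Delta(G)/G'$ for the torsion
subgroup of $G/G'$. The method also gives the following. In this subsection the
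language is $\Lgp$.

\begin{theorem}\label{all}
Let $G\in\Cpi$ have finite rank and an $\Lgp$-presentation. If
$\Zc(A)\subseteq\Delta(A)$ for every open subgroup $A$ of $G$, then $G$ is FA
in the class of all profinite groups.
\end{theorem}

The condition comes from work of Oger and Sabbagh \cite{OS} and Lasserre
\cite{L} on abstract groups. Segal proved Theorem \ref{all} for soluble $G$,
and showed that the condition is necessary whether or not $G$ is soluble
(\cite{S}, Theorems 1.2 and 3.1). As far as we know, its sufficiency in general
is new. From it we deduce the two principal applications of Theorem \ref{main}
made in \cite{NST}.

\begin{corollary}[\cite{NST}, Theorem 1.7]\label{nilp}
A nilpotent group $G\in\Cpi$ with an $\Lgp$-presentation is FA in the class of
all profinite groups if and only if $\Zc(G)\subseteq\Delta(G)$.
\end{corollary}

\begin{theorem}[cf.\ \cite{NST}, Theorem 1.8]\label{sl}
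Let $d\geq2$ and let $p$ be an odd prime. Then $\SL_d(\ZZ_p)$, its quotient
$\PSL_d(\ZZ_p)$ by the scalars, and its congruence subgroup $\SL_d^1(\ZZ_p)$
modulo $p$ are FA in the class of all profinite groups.
\end{theorem}

We need neither the hypothesis $p\nmid d$ of \cite{NST} nor a separate
treatment of $d=2$. For $d\geq3$, Segal and Tent \cite{ST} handle $\SL_d$ and
$\PSL_d$ by bi-interpretation. The results of \cite{NST} on groups over power
series rings are outside our scope.

\subsection{Related arguments}

The conclusions of Lemma \ref{roots} are familiar from the theory of Lazard and
Lubotzky--Mann (\cite{Lz}, \cite{LM}; see \cite{DDMS}, Chapters 2--4). So are
successive approximation and the device of passing to a subgroup that
centralizes sections of bounded order. We centralize two Frattini layers at a
time, which removes the need for commutator collection. That groups of finite
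rank are finitely presented as pro-$p$ groups is also known (\cite{DDMS},
Chapter 4). Conte and Klopsch \cite{CK} use a bounded portion of the Frattini
series to axiomatize the rank.

Lemma \ref{width} is in the spirit of Serre's proof that the derived group of a
finitely generated pro-$p$ group is closed. The idea of detecting a prime by
comparing commutators of $x$ and $x^p$ is from \cite{NST}, Proposition 5.5 and
Lemma 5.17. The last step of Proposition \ref{force} follows \cite{S}, Lemma
4.2, and \S\ref{slsec} adapts the generators and the extension argument of
\cite{NST}, \S\S3 and 6.

\subsection{Organization of the paper}

Section \ref{frat} contains two lemmas, and Section \ref{fa} deduces Theorem
\ref{main}. The remaining results are proved in Sections \ref{prof} and
\ref{slsec}, on which Theorem \ref{main} does not depend.

\section{The Frattini series}\label{frat}

Put $q=\prod_{p\in\pi}p$, and write $X^{\{e\}}=\{x^e\mid x\in X\}$. For
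$G\in\Cpi$ the Frattini subgroup $\Phi(G)$ is the closed subgroup generated by
the commutators and the $q$th powers. We set
\[
G_0=G,\qquad G_{j+1}=\Phi(G_j),
\]
and use the same subscripts for other groups in $\Cpi$. We assume the following
basic facts (\cite{DDMS}, Chapter 1, applied to each Sylow subgroup).
\begin{itemize}
\item A set that generates $G$ modulo $G_1$ generates $G$.
\item An epimorphism $G\to H$ maps $G_j$ onto $H_j$.
\item If $G$ has $r$ generators, then $|G:G_1|$ divides $q^r$, and the $G_j$
are open and form a base for the neighbourhoods of $1$.
\end{itemize}
Note that a group in $\Cpi$ is torsion-free if and only if $x^q=1$ implies
$x=1$.

For this section fix $r\geq1$, and put $k=(q^{2r})!$.

\begin{lemma}\label{roots}
Let $G\in\Cpi$ have rank at most $r$.

\emph{(i)} $G_k$ centralizes $N/N_2$ for every closed normal subgroup $N$ of
$G$.

\emph{(ii)} $G_{j+1}=G_j^{\{q\}}$ for every $j\geq k$.

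\emph{(iii)} $G_n$ is torsion-free for all large $n$.

\emph{(iv)} If $y_1,\dots,y_l$ generate $G_k$, then every element of $G_k$ has
the form $y_1^{\lambda_1}\cdots y_l^{\lambda_l}$ with $\lambda_i\in\ZZ_\pi$.
\end{lemma}

\begin{proof}
(i) As $|N/N_2|\leq q^{2r}$, the group $A$ of automorphisms that $G$ induces on
$N/N_2$ has order at most $k$. Hence $A_k=1$.

Taking $N=G_j$, we see that
\begin{equation}\label{central}
G_j/G_{j+2}\ \text{ is central in }\ G_k/G_{j+2}\qquad(j\geq k).
\end{equation}
In particular $G_j/G_{j+2}$ is abelian, so its Frattini subgroup consists of
its $q$th powers. Thus $x\mapsto x^q$ induces an epimorphism
\[
\rho_j:G_j/G_{j+1}\to G_{j+1}/G_{j+2}\qquad(j\geq k).
\]

(ii) Let $y\in G_{j+1}$. Suppose that $y\equiv x^q\pmod{G_{i+1}}$ with
$x\in G_j$ and $i\geq j$; for $i=j$ we may take $x=1$. As $\rho_i$ is onto,
there is $v\in G_i$ with $y\equiv x^qv^q\pmod{G_{i+2}}$, and
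$x^qv^q\equiv(xv)^q$ by \eqref{central}. By induction, $y$ lies in the closure
of the compact set $G_j^{\{q\}}$, hence in this set. The reverse inclusion is
clear.

(iii) The orders $|G_j/G_{j+1}|$ are non-increasing for $j\geq k$. So if $n$ is
large, $\rho_j$ is bijective for all $j\geq n$. An element $x\neq1$ of $G_n$
lies in $G_j\setminus G_{j+1}$ for some $j\geq n$, and then
$x^q\notin G_{j+2}$.

(iv) As the maps $\rho_j$ are onto, the $q^i$th powers of $y_1,\dots,y_l$
generate $G_{k+i}/G_{k+i+1}$, and this group is central in $G_k/G_{k+i+1}$. So
a congruence $y\equiv y_1^{a_1}\cdots y_l^{a_l}$ modulo $G_{k+i}$ can be
improved to one modulo $G_{k+i+1}$ by adding multiples of $q^i$ to the
exponents. Induction and the compactness of $\ZZ_\pi^l$ finish the proof.
\end{proof}

In the next lemma no assumption is made on the rank of $K$.

\begin{lemma}\label{rigid}
Let $\theta:K\to Q$ be an epimorphism in $\Cpi$, where $Q$ has rank less than
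$r$. Suppose that for some $n\geq k$ the group $Q_n$ is torsion-free and
$\ker\theta\leq K_{n+1}$. Then $\theta$ is an isomorphism.
\end{lemma}

\begin{proof}
Suppose that $N=\ker\theta\neq1$. Since $K$ is pronilpotent, $N$ has a closed
subgroup of prime index that is normal in $K$. Factoring it out preserves the
hypotheses, so we may assume that $|N|$ is a prime in $\pi$. Now $K$ has rank
at most $r$. By Lemma \ref{roots}(ii), $N$ is generated by $x^q$ for some
$x\in K_n$. Then $\theta(x)\in Q_n$ and $\theta(x)^q=1$, so $x\in N$. But this
gives $x^q=1$, a contradiction.
\end{proof}

\section{Finite axiomatizability in $\Cpi$}\label{fa}

Let $G\in\Cpi$ have finite rank and a finite generating tuple $\ol g$. Choose
$r$ greater than the rank of $G$, let $k$ be as above, and fix $n\geq k$ such
that $G_n$ is torsion-free. Put $m=q^{n+1}$. By Lemma \ref{roots}(ii),
\[
G_{k+n+1}\subseteq G^{\{m\}}\subseteq G_{n+1}.
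\]
Choose a finite set $T$ of group words in variables $\ol\xi$ whose values at
$\ol g$ represent all the cosets of $G_{k+n+1}$ in $G$. With
$T_j=\{t\in T\mid t(\ol g)\in G_j\}$, we have
\begin{equation}\label{cover}
G_j=\bigcup_{t\in T_j}t(\ol g)\,G^{\{m\}}\qquad(0\leq j\leq n+1).
\end{equation}
Therefore $\ol g$ satisfies in $G$ each of the three $\Lgp$-formulae
\begin{align*}
\gamma(\ol\xi)&:=\forall x\,\exists y.\bigvee_{t\in T}x=t(\ol\xi)y^m,\\
\delta(\ol\xi)&:=\forall y.\bigwedge_{t\in T\setminus T_{n+1}}
  t(\ol\xi)y^m\neq1,\\
\tau(\ol\xi)&:=\forall y.\bigwedge_{t\in T_n}
  \bigl((t(\ol\xi)y^m)^q=1\to t(\ol\xi)y^m=1\bigr).
\end{align*}
If $H\in\Cpi$ and $H\models\gamma(\ol h)$, then $\ol h$ generates $H$, because
$H^{\{m\}}\subseteq\Phi(H)$. So any finite presentation of $G$ in $\Cpi$ on
$\ol g$ whose relators are $L$-terms becomes an $L$-presentation when we
conjoin its relations with $\gamma$. This covers strictly finitely presented
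groups.

\begin{proposition}\label{pres}
$G$ has an $L_\pi$-presentation on $\ol g$.
\end{proposition}

\begin{proof}
Let $F$ be the free $\Cpi$ group on $\ol\xi$, and $R$ the kernel of the map
$F\to G$ taking $\ol\xi$ to $\ol g$. The values of $L_\pi$-terms at $\ol\xi$
form a dense subgroup $W$ of $F$. The elements $u(\ol g)$ with $u\in T_k$
generate $G_k$. So by Lemma \ref{roots}(iv) the compact subset
\[
C=\Bigl\{\,t(\ol\xi)\prod_{u\in T_k}u(\ol\xi)^{\lambda_u}\Bigm|
t\in T,\ \lambda_u\in\ZZ_\pi\Bigr\}
\]
of $W$ (factors in a fixed order) maps onto $G$. Hence $W=(W\cap R)C$, and
taking closures gives $F=\ol{W\cap R}\cdot C$. Therefore
\[
R=\ol{W\cap R}\cdot(C\cap R)=\ol{W\cap R}.
\]
As $F_{n+1}$ is open, some finite subset of $W\cap R$ generates $R$ modulo
$F_{n+1}$. Let $S$ be its closed normal closure in $F$. The kernel of
$F/S\to G$ lies in $SF_{n+1}/S=(F/S)_{n+1}$, so $S=R$ by Lemma \ref{rigid}. Thus
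$G$ has a finite presentation whose relators are $L_\pi$-terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi$ be the presentation from Proposition \ref{pres} in case (i), and the
given one in case (ii). Put
\[
\sigma:=\psi\wedge\delta\wedge\tau.
\]
Then $G\models\sigma(\ol g)$. Suppose that $H\in\Cpi$ and
$H\models\sigma(\ol h)$. By $\psi$ there is an epimorphism $\theta:G\to H$
taking $\ol g$ to $\ol h$, and so $H$ has rank less than $r$.

By \eqref{cover}, any $x\in\ker\theta$ can be written as $t(\ol g)y^m$ with
$t\in T$. Then $t(\ol h)\theta(y)^m=1$, so $\delta$ forces $t\in T_{n+1}$. Thus
$\ker\theta\leq G_{n+1}$. Also
$H_n=\theta(G_n)=\bigcup_{t\in T_n}t(\ol h)H^{\{m\}}$, which is torsion-free by
$\tau$. By Lemma \ref{rigid}, $\theta$ is an isomorphism.
\end{proof}

\begin{remark}\label{open}
For each $e\geq1$ the set $G^{\{e\}}$ contains an open subgroup: if $e$ divides
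$q^j$ in $\ZZ_\pi$, then $G^{\{e\}}\supseteq G^{\{q^j\}}\supseteq G_{k+j}$. So
subgroups of finite index in $G$ are open, and it makes no difference whether
the epimorphisms in the definition of an $L$-presentation are required to be
continuous.
\end{remark}

\section{Finite axiomatizability in profinite groups}\label{prof}

Keep the notation of \S\ref{fa}, and put $U=G_k$ and $f=r|\pi|$. Our
convention is $[x,y]=x^{-1}y^{-1}xy$.

\begin{lemma}\label{width}
Let $X\neq\emptyset$ be a union of conjugacy classes of $G$, and $N$ the closed
subgroup generated by all $[x,u]$ with $x\in X$, $u\in U$. Then there are
$x_1,\dots,x_f\in X$ such that
\[
N=\{[x_1,u_1]\cdots[x_f,u_f]\mid u_1,\dots,u_f\in U\}.
\]
\end{lemma}

\begin{proof}
The subgroup $N$ is normal in $G$ and lies in $U$. Since $|N/N_1|$ divides
$q^r$, some $f$ of the given commutators generate $N$; let $x_1,\dots,x_f$ be
their first entries.

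We claim that, for each $j$, the elements $[x_i,v]$ with $v\in U_j$ lie in
$N_j$ and generate it. This holds for $j=0$; assume it for $j$. By Lemma
\ref{roots}(i), $U$ centralizes $N_j/N_{j+2}$, which is therefore abelian. The
identity $[x,vu]=[x,u][x,v]^u$ now shows that
\[
(v_1,\dots,v_f)\mapsto[x_1,v_1]\cdots[x_f,v_f]N_{j+2}
\]
is an epimorphism from $U_j\times\dots\times U_j$ to $N_j/N_{j+2}$. It maps
Frattini subgroup onto Frattini subgroup, and this gives the claim for $j+1$.

Now suppose that $y\in N$ and $y\equiv\prod_i[x_i,u_i]\pmod{N_j}$. By the above
there are $v_i\in U_j$ such that
\[
y\equiv\prod_i[x_i,u_i]\prod_i[x_i,v_i]\equiv\prod_i[x_i,v_iu_i]
\pmod{N_{j+1}};
\]
the second congruence holds because $U$ centralizes $N_j/N_{j+1}$. The lemma
follows by induction and compactness.
\end{proof}

\begin{proposition}\label{force}
Suppose that $\Zc(U)\subseteq\Delta(U)$. Then there is an $\Lgp$-formula $\nu$
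such that $G\models\nu(\ol g)$, and every profinite group $H$ with a tuple
satisfying $\nu$ belongs to $\Cpi$.
\end{proposition}

\begin{proof}
By Lemma \ref{width} with $X=U$, the group $U'$ is closed and each of its
elements is a product of $f$ commutators. The periodic abelian group
$\Zc(U)U'/U'$ has finite rank, so it is finite. Let $c$ be its order, a
$\pi$-number.

For a profinite group $H$ and a tuple $\ol h$ in $H$, define the closed sets
\[
V=\bigcup_{t\in T_k}t(\ol h)H^{\{m\}},\qquad
M(x)=\{[x^{a_1},v_1]\cdots[x^{a_f},v_f]\mid a_i\in H,\ v_i\in V\}.
\]
Let $\nu(\ol h)$ be the conjunction of the following first-order statements.
\begin{itemize}
\item[(a)] $V$ and $V^{\{q\}}$ are normal subgroups, and $H/V^{\{q\}}$ is
isomorphic to the finite group $G/G_{k+1}$.
\item[(b)] $M(x)$ is a subgroup for every $x\in V$.
\item[(c)] If $x,y\in V$, and for each $p\in\pi$ either $M(x^p)=M(x)$ or
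$M(y^p)=M(y)$, then $xy=yx$.
\item[(d)] If $z\in\Zc(V)$, then $z^c$ is a product of $f$ commutators of
elements of $V$.
\end{itemize}

\emph{The formula holds in $G$.} Here $V=U$ by \eqref{cover}. Lemma
\ref{roots}(ii) gives (a), Lemma \ref{width} gives (b), and the choice of $c$
gives (d). For (c), let $x\in U$ and put $N=M(x)$. As $U$ centralizes $N/N_1$,
we have $[(x^a)^p,u]\equiv[x^a,u]^p\pmod{N_1}$ for $a\in G$ and $u\in U$. So if
$M(x^p)=N$, the abelian group $N/N_1$ is generated by $p$th powers, and the
Sylow pro-$p$ subgroup of $N$ is trivial. The hypothesis of (c) thus implies
that $M(x)\cap M(y)=1$, and this intersection contains $[x,y]$.

\emph{The formula implies $H\in\Cpi$.} For $x\in V$, (a) and (b) show that
$M(x)$ is the least closed normal subgroup of $H$ modulo which $x$ centralizes
$V$. It therefore depends only on the closed subgroup generated by $x$. In
particular $M(x^p)=M(x)$ whenever that subgroup has order prime to $p$.

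By (c), Sylow subgroups of $V$ for different primes now commute with each
other. So $V=A\times B$, where $A\in\Cpi$ and $B$ is a pro-$\pi'$ group. Again
by (c), $B$ is central in $V$, so $V'\leq A$. Then (d) gives
$B^{\{c\}}\subseteq A\cap B=1$, whence $B=1$ and $V\in\Cpi$.

Finally, $H$ is a pro-$\pi$ group by (a), and
$V^{\{q\}}\subseteq\Phi(V)\leq\Phi(H)$. So $H/\Phi(H)$ is nilpotent, and $H$ is
pronilpotent. Here we use two standard facts in the finite quotients of $H$: a
normal subgroup has its Frattini subgroup inside that of the whole group, and a
finite group with nilpotent Frattini quotient is nilpotent (\cite{R}, \S5.2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Let $\ol g$ be the tuple on which $G$ has an $\Lgp$-presentation. Then
$\sigma\wedge\nu$ determines $(G,\ol g)$ among all profinite groups. Note that
the hypothesis is needed only for $A=U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nilp}]
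If $\Zc(G)\not\subseteq\Delta(G)$, then every sentence true in $G$ is true in
$G\times C_\ell$ for almost all primes $\ell$ (\cite{OS}, Theorem 2). Taking
$\ell\notin\pi$ shows that $G$ is not FA.

Suppose that $\Zc(G)\subseteq\Delta(G)$. Being finitely generated and
nilpotent, $G$ has finite rank, so it suffices to show that
$\Zc(U)\subseteq\Delta(U)$. In a nilpotent group the elements of finite order
form a normal subgroup, modulo which roots are unique (\cite{R}, \S5.2). Hence
$[x,y]$ has finite order whenever a positive power of $x$ commutes with a
positive power of $y$. Applied in $G/U'$, this shows that $G'/U'$ is periodic.
Applied in $G$, it shows that for $z\in\Zc(U)$ each $[z,x]$ is an element of
finite order in $\Zc(U)$. The product of the conjugates of $z$ under a
transversal to $U$ is central in $G$, and it differs from $z^{|G:U|}$ by a
product of such elements. So some positive power of $z$ lies in $\Zc(G)$, a
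further power lies in $G'$, and a further power lies in $U'$.
\end{proof}

\section{Special linear groups}\label{slsec}

We prove Theorem \ref{sl}. Let $\pi=\{p\}$ with $p$ odd, let
$G=\SL_d^1(\ZZ_p)$, and write $\ZZ_{(p)}=\mathbb{Q}\cap\ZZ_p$. In pro-$p$
groups, powers with exponent in $\ZZ_{(p)}$ are $\Lgp$-definable: if
$p\nmid b$, then $x^{a/b}$ is the only $y$ with $y^b=x^a$.

\subsection{The congruence subgroup}

Put $\alpha=1+p$ and $\beta=\alpha^p$, so that $\beta=1+ap^2$ with $a$ an
integer prime to $p$. Let $e_{ij}(c)$ be the elementary matrix with $(i,j)$
entry $c$. For $i<j$ set $u_{ij}=e_{ij}(ap)$ and $u_{ji}=e_{ji}(p)$. For $i<d$
let $z_i$ be the diagonal matrix with $\alpha,\alpha^{-1}$ in positions $i,i+1$
and $1$ elsewhere. List these elements as $\ol g$, in the order: lower
triangular, diagonal, upper triangular. By Gaussian elimination, each element
of $G$ is uniquely a product of $\ZZ_p$-powers of the entries of $\ol g$, taken
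in order. Matrix multiplication gives
\begin{gather*}
[z_i,z_j]=1,\qquad u_{ij}^{z_l}=u_{ij}^{\alpha^{e}},\\
[u_{ij},u_{i'j'}]=1\quad(j\neq i',\ i\neq j'),\qquad
[u_{ij},u_{jl}]=u_{il}^{pc}\quad(i\neq l),\\
u_{ij}u_{ji}=u_{ji}^{1/\beta}\,(z_i\cdots z_{j-1})^p\,u_{ij}^{1/\beta}
\quad(i<j),
\end{gather*}
where $e\in\ZZ$ and $c\in\ZZ_{(p)}$ depend on the indices.

Let $K$ be the pro-$p$ group with this presentation. As
$\alpha\equiv\beta\equiv1\pmod p$, its generators commute modulo the closed
subgroup generated by the $p$th powers; that is, $K$ is powerful. A finitely
generated powerful pro-$p$ group has finite rank, and is the product, in any
order, of the procyclic subgroups generated by the members of a finite generating set (\cite{DDMS},
Proposition 3.7 and Theorem 3.8). By the uniqueness just noted, $K\to G$ is
bijective. So $G$ has finite rank, and the relations together with $\gamma$
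form an $\Lgp$-presentation on $\ol g$.

A matrix that commutes with a non-trivial power of each $u_{ij}$ is scalar, and
the only scalar in $G$ is $1$. Hence open subgroups of $G$ have trivial centre,
and $\sigma\wedge\nu$ determines $(G,\ol g)$ among all profinite groups.

\subsection{The finite extensions}

Call $x\in G$ \emph{definable} if it is the only element of $G$ satisfying some
$\Lgp$-formula with parameters $\ol g$. The definable elements form a subgroup,
which contains $e_{ij}(c)$ for all $c\in p\ZZ_{(p)}$. Since only $1$ commutes
with all the $u_{ij}$, an element $x$ is definable as soon as all the
$u_{ij}^x$ are. This applies to the diagonal matrices in $G$ with rational
entries. By Gaussian elimination, every rational matrix in $G$ is then
definable.

Let $\Gamma$ be $\SL_d(\ZZ_p)$ or $\PSL_d(\ZZ_p)$, and regard $G$ as an open
normal subgroup, of index $b$ say. Choose a transversal $s_1,\dots,s_b$ coming
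from $\SL_d(\ZZ)$, and write $s_is_j=c_{ij}s_{i*j}$ with $c_{ij}\in G$.
Conjugation by $s_i$ or by $c_{ij}$ takes rational matrices to rational
matrices. So the $c_{ij}$ are definable, as are the conjugates $g_l^{s_i}$ of
the entries of $\ol g$. Moreover
$G^{\{b\}}\subseteq\Gamma^{\{b\}}\subseteq G$, so by Remark \ref{open} there
is a finite set $E$ of words with
$G=\bigcup_{w\in E}w(\ol g)\Gamma^{\{b\}}$.

Thus $\Gamma$ satisfies a sentence asserting, of a group $H$, that there exist
$\ol h$ and $s_1',\dots,s_b'$ such that
\begin{itemize}
\item $N=\bigcup_{w\in E}w(\ol h)H^{\{b\}}$ is a normal subgroup containing
$\ol h$, with transversal $s'_1,\dots,s'_b$, and
$N\models(\sigma\wedge\nu)(\ol h)$;
\item the elements $h_l^{s_i'}$ and $s_i's_j'(s'_{i*j})^{-1}$ lie in $N$ and
satisfy there, with parameters $\ol h$, the formulae that define $g_l^{s_i}$
and $c_{ij}$ respectively.
\end{itemize}
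Let $H$ be a profinite model of this sentence. Then $N$ is closed, so there is
an isomorphism $\theta:G\to N$ taking $\ol g$ to $\ol h$. By the second clause,
$s_i's_j'=\theta(c_{ij})s'_{i*j}$, and $\theta(x^{s_i})=\theta(x)^{s_i'}$ for
each entry $x$ of $\ol g$, hence by continuity for all $x\in G$. So
$xs_i\mapsto\theta(x)s_i'$ is an isomorphism $\Gamma\to H$. This completes the
proof of Theorem \ref{sl}.\qed

\section{List of formulae}

\noindent $\gamma$ (generation), $\delta$ (small kernel), $\tau$ (no torsion),
$\psi$ (presentation), $\sigma$ (the axiom in $\Cpi$): \S\ref{fa}.

\smallskip\noindent $\nu$ (membership of $\Cpi$): \S\ref{prof}.

\end{document}
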